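\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathcal{P}_{\mathbb{R}}}

\title{A short proof of the regularization criterion for free L\'{e}vy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wang characterized, in terms of the L\'{e}vy measure, the freely infinitely divisible laws $\mu$ for which $\mu\boxplus\nu$ has a positive analytic density on $\R$ for every probability measure $\nu$. We give a short proof of their theorem. Both directions come from the imaginary part of one functional equation, and the tools are the Cauchy--Schwarz inequality, Fatou's lemma, and the implicit function theorem. No global inversion, angular derivatives, or fixed point theory is needed.
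\end{abstract}
\maketitle

\section{Introduction}

The marginal laws of a free L\'{e}vy process \cite{Biane98} form a weakly continuous semigroup $(\mu_t)_{t\geq0}$ under the free additive convolution $\boxplus$, with $\mu_0=\delta_0$. If the process is started from a law $\nu$ in the set $\PR$ of Borel probability measures on $\R$, then its law at time $t$ is $\mu_t\boxplus\nu$. To describe the strongest smoothing that this evolution can produce, Belinschi, Benaych-Georges, and Guionnet \cite{BBG} considered the following property of a measure $\mu\in\PR$:
\begin{enumerate}
\item[(H)] Whatever $\nu\in\PR$ is, $\mu\boxplus\nu$ is absolutely continuous, and its density is real analytic and strictly positive on all of $\R$.
\end{enumerate}
They gave sufficient conditions for (H) and identified finite variance as an obstruction. Huang and Wang \cite[Theorem 3.13]{HW} then settled the question for $\boxplus$-infinitely divisible laws: such a law has property (H) exactly when its L\'{e}vy measure $\sigma$ satisfies
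\[
\int_\R\frac{1+s^2}{(x-s)^2}\,d\sigma(s)>1\quad\text{for all }x\in\R,\qquad\text{and}\qquad\int_\R s^2\,d\sigma(s)=+\infty .
\]
An analogue for Brown measures has since appeared in \cite{KPZ}.

The purpose of this paper is to give a short proof of this criterion, stated below as Theorem \ref{main}. The proof in \cite{HW} first establishes a global inversion theorem, using the argument principle, normal families, and Carath\'{e}odory's extension theorem. It then sorts the real boundary points of the inversion domain into three types by means of Julia--Carath\'{e}odory theory, and derives a formula for the density. The inversion theorem and the boundary continuity of the subordination functions can also be obtained from Denjoy--Wolff theory \cite{BB,BBG,BBH}. This machinery yields further results in \cite{HW}, on zeros and supports of densities, which we do not discuss. We show that the criterion needs none of it.

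Our method is to follow the reciprocal Cauchy transform of $\mu\boxplus\nu$ along a single sequence approaching a real point. The subordination equation gives an inequality $I\cdot J<1$ between two integrals (Lemma \ref{key}). This inequality keeps the values of the transform away from $\R$, keeps them away from $\infty$, and shows that the equation is nondegenerate at their limit point. It also produces a zero of the density when the variance is finite. From free probability we use only the linearizing property of the Voiculescu transform and the free L\'{e}vy--Hin\v{c}in formula \cite{BV}.

Several ingredients are borrowed. The equation in Lemma \ref{key} is a known form of the subordination of Voiculescu \cite{V} and Biane \cite{Biane98}. The product inequality is combined with Fatou's lemma in the proof of \cite[Theorem 3.6]{HW}, and a version of it appears in \cite{BES}. Estimates like \eqref{CS} and \eqref{strict} are used in \cite[Section 4.1]{HW} and go back to Biane \cite{Biane97}. For analytic continuation by the implicit function theorem, see \cite{Bel}. A test measure with two atoms is also used in \cite{HW}. What we add is a way to apply these estimates with no prior knowledge of boundary values. The main point is Step 2 of Section 4.2, which excludes the limit $\infty$ directly.

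Section 2 fixes the notation and records some elementary formulas. Section 3 contains the statements and an example, and Section 4 the proofs.

\section{Preliminaries}

\subsection{Integral transforms}
Let $\C^+$ be the open upper half-plane. For $\nu\in\PR$, put
\[
G_\nu(u)=\int_\R\frac{d\nu(r)}{u-r},\qquad F_\nu(u)=\frac1{G_\nu(u)},\qquad u\in\C^+ .
\]
The analytic function $F_\nu$ maps $\C^+$ into itself, and we set
\begin{equation}\label{J}
J(u)=\frac{\Im F_\nu(u)}{\Im u}=\int_\R\frac{|F_\nu(u)|^2}{|u-r|^2}\,d\nu(r).
\end{equation}
Both $|G_\nu(u)|^2$ and $|G_\nu'(u)|$ are at most $\int|u-r|^{-2}\,d\nu(r)$. Multiplying by $|F_\nu(u)|^2$ gives
\begin{equation}\label{Jbounds}
1\leq J(u),\qquad |F_\nu'(u)|\leq J(u).
\end{equation}

By \cite[Section 5]{BV}, $F_\nu$ has an analytic right inverse $F_\nu^{-1}$, with values in $\C^+$, on some truncated cone $\{x+iy:|x|<cy,\ y>c'\}$, where $c,c'>0$. The Voiculescu transform $\varphi_\nu(w)=F_\nu^{-1}(w)-w$ satisfies
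\begin{equation}\label{add}
\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu
\end{equation}
on a cone of this kind, for any $\mu,\nu\in\PR$.

\subsection{Infinite divisibility and L\'{e}vy measure}
The free L\'{e}vy--Hin\v{c}in formula \cite[Theorem 5.10]{BV} states that $\mu$ is $\boxplus$-infinitely divisible if and only if $\varphi_\mu$ extends to $\C^+$ as
\begin{equation}\label{LH}
\varphi(w)=\gamma+\int_\R\frac{1+sw}{w-s}\,d\sigma(s)=\gamma+\int_\R\left[s+\frac{1+s^2}{w-s}\right]d\sigma(s),
\end{equation}
where $\gamma\in\R$ and $\sigma$ is a finite positive measure, the \emph{L\'{e}vy measure} of $\mu$. In a semigroup $(\mu_t)_{t\geq0}$ with $\mu_1=\mu$, the L\'{e}vy measure of $\mu_t$ is $t\sigma$.

Assume $\sigma\neq0$, and define
\[
I(w)=\int_\R\frac{1+s^2}{|w-s|^2}\,d\sigma(s)\in(0,+\infty],\qquad w\in\C^+\cup\R .
\]
This function is finite and continuous on $\C^+$, and $I(iy)\to0$ as $y\to+\infty$ by dominated convergence. For $v,w\in\C^+$, formula \eqref{LH} gives
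\begin{equation}\label{I}
\Im\varphi(w)=-I(w)\,\Im w
\end{equation}
and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\varphi(w)-\varphi(v)|=|w-v|\left|\int_\R\frac{(1+s^2)\,d\sigma(s)}{(w-s)(v-s)}\right|\leq|w-v|\sqrt{I(w)I(v)} .
\end{equation}
The argument of $(w-s)^2$ increases strictly within $(0,2\pi)$ as $s$ runs through $\R$. Hence, if $\sigma$ is not concentrated at one point, then
\begin{equation}\label{strict}
|\varphi'(w)|=\left|\int_\R\frac{1+s^2}{(w-s)^2}\,d\sigma(s)\right|<I(w).
\end{equation}

\subsection{Densities}
For $\rho\in\PR$, the function $-\pi^{-1}\Im G_\rho$ is the Poisson integral of $\rho$. We use two textbook consequences.
\begin{enumerate}
\item[(P1)] If $G_\rho$ extends continuously to an open interval of $\R$, then on that interval $\rho$ is absolutely continuous with density $-\pi^{-1}\Im G_\rho$.
\item[(P2)] If $\rho$ has a positive continuous density $p$ on $\R$, then $-\Im G_\rho$ extends continuously to $\C^+\cup\R$ with boundary values $\pi p$. In particular, it is bounded away from $0$ and $+\infty$ on bounded subsets of $\C^+$.
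\end{enumerate}

\section{Main Results and Examples}

The theorem of Huang and Wang is the equivalence of (1) and (3) below. Condition (2) records how little of (H) is used to derive (3).

\begin{thm}\label{main}
Let $\mu$ be $\boxplus$-infinitely divisible with L\'{e}vy measure $\sigma\neq0$. The following are equivalent.
\begin{enumerate}
\item The measure $\mu$ has property \emph{(H)}.
\item For every $a\geq0$, the measure $\mu\boxplus\frac12(\delta_{-a}+\delta_a)$ is absolutely continuous with a positive continuous density on $\R$.
\item The measure $\sigma$ satisfies both
\begin{equation}\label{A}
\int_\R\frac{1+s^2}{(x-s)^2}\,d\sigma(s)>1\quad\text{for every }x\in\R
\end{equation}
and
\begin{equation}\label{B}
\int_\R(1+s^2)\,d\sigma(s)=+\infty .
\end{equation}
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.} By \eqref{I} and monotone convergence, the integrals in \eqref{A} and \eqref{B} equal
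\[
-\lim_{\epsilon\to0^+}\frac{\Im\varphi(x+i\epsilon)}{\epsilon}\qquad\text{and}\qquad-\lim_{y\to+\infty}y\,\Im\varphi(iy),
\]
respectively, which is the other form of the conditions in \cite{HW}. Statement (1) is phrased there as the positivity and analyticity of a specific version of the density of the absolutely continuous part. That version is defined to be zero on a set carrying the singular part, so the two formulations agree.

\medskip
Applying the theorem to $t\sigma$ for all $t>0$ gives the criterion for processes \cite[Corollary 3.15]{HW}.

\begin{cor}
Let $(\mu_t)_{t\geq0}$ be a $\boxplus$-semigroup in which $\mu_1$ has L\'{e}vy measure $\sigma\neq0$. Then $\mu_t$ has property \emph{(H)} for all $t>0$ if and only if \eqref{B} holds and $I(x)=+\infty$ for all $x\in\R$.
\end{cor}

\begin{exam}
Property (H) may set in only after a positive time. For $\sigma=\sum_{k\in\mathbb{Z}}(1+k^2)^{-1}\delta_k$, condition \eqref{B} holds and
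\[
I(x)=\sum_{k\in\mathbb{Z}}\frac1{(x-k)^2}=\frac{\pi^2}{\sin^2\pi x}.
\]
Thus $\mu_t$ has property (H) if and only if $t>\pi^{-2}$.
\end{exam}

\section{The Proofs}

The implication (1)$\Rightarrow$(2) in Theorem \ref{main} is trivial. We prove (3)$\Rightarrow$(1) in Section 4.2 and (2)$\Rightarrow$(3) in Section 4.3. Throughout, $\varphi$ and $I$ are associated with $\mu$, the function $J$ is associated with $\nu$, and $F=F_{\mu\boxplus\nu}$.

\subsection{The basic inequality}

\begin{lem}\label{key}
Let $\nu\in\PR$ and $z\in\C^+$. Put $w=F(z)$ and $u=z-\varphi(w)$. Then $u\in\C^+$,
\[
w=F_\nu(u),\qquad\text{and}\qquad I(w)J(u)<1 .
\]
\end{lem}

\begin{proof}
By \eqref{I}, we have $\Im u=\Im z+I(w)\Im w>0$, so $F_\nu(u)$ is an analytic function of $z\in\C^+$. If $z=F^{-1}(\zeta)$ with $\zeta$ in the cone where \eqref{add} holds, then $w=\zeta$ and $u=\zeta+\varphi_\nu(\zeta)=F_\nu^{-1}(\zeta)$, so $F_\nu(u)=F(z)$. These points $z$ fill an open set, and hence the identity holds on $\C^+$. It follows that $\Im w=J(u)\Im u$, and therefore $\Im u=\Im z+I(w)J(u)\,\Im u$. Since $\Im z>0$, this gives the inequality.
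\end{proof}

\subsection{Sufficiency}
Assume \eqref{A} and \eqref{B}, and fix $\nu\in\PR$ and $x\in\R$. Choose $z_n\in\C^+$ with $z_n\to x$ such that $w_n=F(z_n)$ converges in the Riemann sphere to a point $w_*\in\C^+\cup\R\cup\{\infty\}$. Put $u_n=z_n-\varphi(w_n)$.

\medskip
\noindent\emph{Step 1: $w_*$ is not real.} Lemma \ref{key} and $J\geq1$ give $I(w_n)<1$. If $w_*$ were real, Fatou's lemma would give $I(w_*)\leq1$, contrary to \eqref{A}.

\medskip
\noindent\emph{Step 2: $w_*$ is not $\infty$.} Suppose that $|w_n|\to+\infty$, and put $N_n=|w_n|\sqrt{I(w_n)}$. By Fatou's lemma and \eqref{B},
\[
N_n^2=\int_\R\left|\frac{w_n}{w_n-s}\right|^2(1+s^2)\,d\sigma(s)\longrightarrow+\infty .
\]
Dividing \eqref{CS} by $N_n$, we get $\limsup_n|\varphi(w_n)|/N_n\leq\sqrt{I(v)}$ for every $v\in\C^+$. As $\inf_v I(v)=0$, this means that $\varphi(w_n)/N_n\to0$. Thus $(u_n-r)/N_n\to0$ for each $r\in\R$. Now Lemma \ref{key}, \eqref{J}, and Fatou's lemma yield the contradiction
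\[
1>I(w_n)J(u_n)=\int_\R\frac{N_n^2}{|u_n-r|^2}\,d\nu(r)\longrightarrow+\infty .
\]

\medskip
\noindent\emph{Step 3: $F$ continues analytically to $x$.} We now know that $w_*\in\C^+$. By \eqref{I}, the point $u_*=x-\varphi(w_*)$ also lies in $\C^+$. So the function
\[
\Phi(z,w)=w-F_\nu(z-\varphi(w))
\]
is analytic near $(x,w_*)$, and letting $n\to\infty$ in Lemma \ref{key} gives $\Phi(x,w_*)=0$ and $I(w_*)J(u_*)\leq1$. By \eqref{B}, the finite measure $\sigma$ is not concentrated at one point. Hence \eqref{Jbounds} and \eqref{strict} show that
\[
|\partial_w\Phi(x,w_*)-1|=|\varphi'(w_*)|\,|F_\nu'(u_*)|<I(w_*)J(u_*)\leq1,
\]
and so $\partial_w\Phi(x,w_*)\neq0$.

The implicit function theorem provides an open disk $D$ centered at $x$, an open disk $U\subset\C^+$ centered at $w_*$, and an analytic map $W:D\to U$ whose graph is the zero set of $\Phi$ in $D\times U$. By Lemma \ref{key}, $F=W$ on the open set $\{z\in D\cap\C^+:F(z)\in U\}$, which contains $z_n$ for large $n$. Therefore $F=W$ on all of $D\cap\C^+$. By (P1), the restriction of $\mu\boxplus\nu$ to $D\cap\R$ is absolutely continuous with density $\Im W/(\pi|W|^2)$, which is positive and real analytic. Since $x$ and $\nu$ were arbitrary, $\mu$ has property (H).\qed

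\subsection{Necessity}
Assume condition (2) of Theorem \ref{main}. The case $a=0$ says that $\mu$ itself has a positive continuous density.

\medskip
\noindent\emph{Proof of \eqref{A}.} Suppose that $I(\alpha)\leq1$ for some $\alpha\in\R$. For $y>0$, put $w_y=\alpha+iy$ and $z_y=w_y+\varphi(w_y)$. Then $I(w_y)<I(\alpha)\leq1$, so $z_y\in\C^+$ by \eqref{I}. The identity $F_\mu(z_y)=w_y$ holds for large $y$ by the definition of $\varphi_\mu$, and hence for all $y>0$, because both sides are real analytic in $y$. By \eqref{CS} with $v=i$, the points $z_y$ remain bounded as $y\to0^+$. However,
\[
-\Im G_\mu(z_y)=\frac{y}{\alpha^2+y^2}
\]
tends to $0$ if $\alpha\neq0$ and to $+\infty$ if $\alpha=0$. This contradicts (P2).

\medskip
\noindent\emph{Proof of \eqref{B}.} Suppose that $V=\int(1+s^2)\,d\sigma(s)$ is finite, and put $m=\gamma+\int s\,d\sigma(s)$. By \eqref{LH} and the Cauchy--Schwarz inequality,
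\[
|\varphi(w)-m|^2\leq V\,I(w),\qquad w\in\C^+ .
\]
Take $\nu=\frac12(\delta_{-a}+\delta_a)$ with $a=2\sqrt V$. Then $F_\nu(u)=u-4V/u$ and $J(u)=1+4V/|u|^2$. At $z=m+iy$ with $y>0$, Lemma \ref{key} gives $4V I(w)<|u|^2$, and so
\[
|u|=|iy+m-\varphi(w)|\leq y+\sqrt{V I(w)}<y+\tfrac12|u| .
\]
Thus $|u|<2y$. It follows that
\[
G_{\mu\boxplus\nu}(m+iy)=G_\nu(u)=\frac{u}{u^2-4V}\longrightarrow0\qquad(y\to0^+),
\]
which again contradicts (P2). This completes the proof of Theorem \ref{main}.\qed

\end{document}
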